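\documentclass[twocolumn,pre,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Bounds on Growth Laws with Textures in Two-Dimensional Phase-Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Rigorous bounds are derived for the phase-ordering of the two-dimensional
Heisenberg [$O(3)$] model when its textures do not collapse. The growth
exponent of the texture spacing $L_N$ is at most $1/4$, so dynamical scaling
must fail. This holds with no regularity assumption in a charge-conserving
lattice version of the model. For smooth solutions of the continuum model, the
exponent of the size $L_C$ of like-charged domains, defined variationally, is
at most $1/3$. The proposed laws $L_N\sim t^{1/3}$ and $L_C\sim t^{1/2}$ are
therefore both excluded in the absence of collapse.
\end{abstract}
\maketitle

A quenched system obeys dynamical scaling if one length $L(t)$ describes its
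late-time structure \cite{Bray94}. For a non-conserved vector order parameter
without singular defects this length would be $t^{1/2}$, and the energy density
would decay as $1/t$. Systems with non-singular topological textures are known
exceptions. In the one-dimensional XY model the failure of scaling is
understood exactly \cite{RB1D}. In the two-dimensional (2D) Heisenberg model it
has been seen in simulations, but to our knowledge it has not been proved, and
no bound on the growth laws is known.

A 2D texture, or skyrmion, is a region where the spins cover the unit sphere
once. Any number of textures of one sign can be at rest, with energy $8\pi$
each, whatever their sizes and positions \cite{BP}. A quench creates both signs.
Rutenberg \cite{R95} distinguished the size $L_T$ of a texture, the spacing
$L_N$ of textures, and the distance $L_C$ between textures of opposite sign. He
proposed $L_T\sim t^{1/6}$, $L_N\sim t^{1/3}$ and $L_C\sim t^{1/2}$, with the
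initial correlation length as the only microscopic scale and with the collapse
of textures playing no part. In this paper we prove that, without collapse, the
exponent of $L_N$ cannot exceed $1/4$ and that of $L_C$ cannot exceed $1/3$.
The first bound comes from the cost of neutralizing the initial charge
fluctuations. The second also uses the fact that textures inside a like-charged
domain are screened from their surroundings.

We take unit spins $\phi({\bf x},t)$ on a periodic square of side $M$, and write
$\phi_1,\phi_2,\phi_t$ for their derivatives. The energy is $H=\int e\,d^2x$
with $e=|\nabla\phi|^2$, and the non-conserved dynamics are
\begin{equation}
\label{EQ:DYN}
\phi_t=-\delta H/\delta\phi=2\tau,\qquad \tau=\nabla^2\phi+e\phi .
\end{equation}
An overbar averages over initial conditions, $\langle\cdot\rangle$ averages over
space as well, and $\|X\|_q=\langle|X|^q\rangle^{1/q}$. The mean energy density
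$\epsilon$ and the dissipation $\Gamma=\langle|\phi_t|^2\rangle$ satisfy
\begin{equation}
\label{EQ:ENERGY}
\langle e\rangle\le\epsilon,\qquad
\int_{t_1}^{t_2}\Gamma\,dt\le\epsilon(t_1)-\epsilon(t_2).
\end{equation}
These are equalities for smooth solutions of (\ref{EQ:DYN}). They remain true if
a non-negative term, such as a Skyrme term, is added to $H$. We assume that
$\epsilon(0)\le\epsilon_0$ for all $M$. Growth laws refer to $M\to\infty$ at
fixed $t$, so we define $\epsilon_\infty(t)=\limsup_M\epsilon(t)$ and
$L_N=\epsilon_\infty^{-1/2}$. The system \emph{orders} if
$\epsilon_\infty\to0$ at late times.

Earlier work on this quench has been numerical and heuristic. Bray and Humayun
\cite{BH} found $\epsilon\sim t^{-2/3}$. Several distinct lengths were
identified in Refs.~\cite{R95,ZZ}, and Ref.~\cite{R95} measured the exponents
$0.20\pm0.02$, $0.33\pm0.01$ and $0.4\pm0.1$ for $L_T$, $L_N$ and $L_C$.
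Rutenberg, Zakrzewski and Zapotocky \cite{RZZ} then showed that collapse through
the lattice matters in such simulations. When they prevented it with a Skyrme
term, the exponent of $L_N$ fell from $0.32\pm0.01$ to $0.23\pm0.01$. The
density of the contours separating the two signs gave $0.41\pm0.01$ for $L_C$ in
both cases. These values were fitted and not derived.

For a tangent vector $v$, let $Jv=\phi\times v$. The topological charge density
and its current are
\begin{equation}
\label{EQ:RHO}
4\pi\rho=\phi_2\cdot J\phi_1,\quad
4\pi{\bf j}=(\phi_t\cdot J\phi_2,\,-\phi_t\cdot J\phi_1).
\end{equation}
The area form of the sphere is closed, so
\begin{equation}
\label{EQ:CONS}
\rho(t_1)-\rho(t_2)=\nabla\cdot\int_{t_1}^{t_2}{\bf j}\,dt
\end{equation}
whenever $\phi$ is locally Lipschitz in $({\bf x},t)$ for $t>0$ and attains its
initial value in the energy norm. By \emph{absence of collapse} we mean that
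(\ref{EQ:CONS}) holds. We will also use
\begin{equation}
\label{EQ:U}
u_\pm=\phi_1\mp J\phi_2,\qquad |u_\pm|^2=e\pm8\pi\rho .
\end{equation}
Thus $8\pi|\rho|\le e$, and $u_-$ vanishes for pure textures while $u_+$
vanishes for pure anti-textures.

We require the initial charge to fluctuate like white noise at long wavelengths.
Precisely, there are positive constants $\xi_0,\chi,B$, independent of $M$, such
that $Q_f=\int f\rho({\bf x},0)\,d^2x$ obeys
\begin{equation}
\label{EQ:INIT}
\overline{Q_f^2}\ge\chi\int f^2d^2x,\qquad
\overline{Q_f^4}\le B\big(\overline{Q_f^2}\big)^2
\end{equation}
for every real $f$ whose wavevectors satisfy $0<|{\bf k}|\le1/\xi_0$. We verify
this below for independent random spins. The positive constants $c$ and $C$ may
change from line to line, and depend at most on $B$.

Both bounds rest on one inequality. \emph{Assume (\ref{EQ:INIT}), and suppose
that in each sample}
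\begin{equation}
\label{EQ:DECOMP}
\rho(0)=\sigma+\partial_iP_i+\partial_i\partial_kW_{ik}.
\end{equation}
\emph{Then, for $\xi_0\le r$ and $4r\le R\le M/2\pi$,}
\begin{equation}
\label{EQ:TRANS}
R\langle|\sigma|\rangle+\langle|{\bf P}|\rangle+\frac{\langle|W|\rangle}{r}
\ge c\sqrt{\chi\ln(R/r)} .
\end{equation}
The logarithm is that of the Ajtai-Koml\'os-Tusn\'ady theorem on matching random
points in the plane \cite{AKT}. We prove the form that we need.

Let $\psi({\bf k})$ be smooth and radial, with $\psi=1$ for $|{\bf k}|\le1/2$
and $\psi=0$ for $|{\bf k}|\ge1$. Put $m=\psi(r{\bf k})-\psi(R{\bf k})$, and let
${\cal K}$ be the Fourier multiplier $-ik_1m/|{\bf k}|^2$. At each point the
field $F={\cal K}\rho(0)$ is one of the $Q_f$, with
\[
\int f^2d^2x=\frac{1}{2M^2}\sum_{{\bf k}\ne0}\frac{m^2}{|{\bf k}|^2}
\ge c\ln(R/r),
\]
since $m=1$ for $1/R\le|{\bf k}|\le1/2r$. By (\ref{EQ:INIT}) and the
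Paley-Zygmund inequality, $F^2\ge\overline{F^2}/2$ with probability at least
$1/4B$. Hence $|F|\ge3\lambda$, with $\lambda=c\sqrt{\chi\ln(R/r)}$, on a mean
area fraction of at least $1/4B$. Wherever this happens, one of the three terms
of (\ref{EQ:DECOMP}) contributes at least $\lambda$ to $|F|$.

We have $m=\int_r^R\theta(b{\bf k})\,db/b$, where
$\theta=-{\bf k}\cdot\nabla\psi$ is smooth and supported in an annulus. By
scaling each shell, the kernels of ${\cal K}$ and
${\cal K}\partial_i\partial_k$ have $L^1$ norms at most $CR$ and $C/r$. Markov's
inequality then bounds the area fractions for the first and third terms by
$CR\langle|\sigma|\rangle/\lambda$ and $C\langle|W|\rangle/r\lambda$. The
operator ${\cal K}\partial_i$ is the multiplier $m$, whose kernel has $L^1$ norm
at most $C$, followed by the multiplier ${\cal R}=k_1k_i/|{\bf k}|^2$. The
Calder\'on-Zygmund theorem \cite{CZ} states that the set where
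$|{\cal R}h|\ge\lambda$ has area at most $C\int|h|\,d^2x/\lambda$, and by scaling
$C$ is independent of $M$. The fraction for the second term is thus at most
$C\langle|{\bf P}|\rangle/\lambda$. The three fractions add up to at least
$1/4B$, which gives (\ref{EQ:TRANS}).

We begin with the energy density. \emph{Any evolution that obeys
(\ref{EQ:ENERGY}), (\ref{EQ:CONS}) and (\ref{EQ:INIT}) satisfies}
\begin{equation}
\label{EQ:BOUND1}
I(T)\equiv\int_0^T\frac{\epsilon(t)}{\sqrt t}\,dt
\ge c\sqrt{\chi\ln(T/\xi_0^2)}
\end{equation}
\emph{for all $T$ with $4\xi_0\le\sqrt T\le M/2\pi$.}

To see this, take $\sigma=\rho(T)$, ${\bf P}=\int_0^T{\bf j}\,dt$, $W=0$,
$r=\xi_0$ and $R=\sqrt T$ in (\ref{EQ:TRANS}). Since $\epsilon$ is
non-increasing, $R\langle|\sigma|\rangle\le\sqrt T\epsilon(T)/8\pi\le I/16\pi$.
From (\ref{EQ:ENERGY}),
\[
\int_0^T\sqrt t\,\Gamma\,dt
=\int_0^T\frac{dt'}{2\sqrt{t'}}\int_{t'}^T\Gamma\,dt\le\frac I2 .
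\]
Equation (\ref{EQ:RHO}) gives $4\pi|{\bf j}|\le|\phi_t|\sqrt e$, so by the
Cauchy-Schwarz inequality
\[
4\pi\langle|{\bf P}|\rangle\le\int_0^T\sqrt{\epsilon\Gamma}\,dt
\le\Big(I\int_0^T\sqrt t\,\Gamma\,dt\Big)^{1/2}\le\frac I{\sqrt2}.
\]
This proves (\ref{EQ:BOUND1}).

By Fatou's lemma (\ref{EQ:BOUND1}) also holds for $\epsilon_\infty$, and so
\begin{equation}
\label{EQ:LN}
\limsup_{t\to\infty}\ \epsilon_\infty(t)\sqrt{t\ln t}\ \ge c\sqrt\chi .
\end{equation}
A law $\epsilon\sim t^{-\beta}$ therefore has $\beta\le1/2$, and the exponent of
$L_N$ is at most $1/4$. This excludes both the scaling value $\beta=1$ and the
value $\beta=2/3$. The charge-conserving simulations of Ref.~\cite{RZZ} lie just
inside the bound. Pairing a transport distance with the dissipation, to obtain a
time-averaged bound, is the method of Kohn and Otto \cite{KO}. The idea that
conserved initial fluctuations limit the decay comes from two-species
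annihilation, where the density in 2D also falls as $t^{-1/2}$ \cite{TW}.

The hypotheses of (\ref{EQ:BOUND1}) can all be verified for a lattice version of
(\ref{EQ:DYN}), with the independent, uniformly oriented initial spins used in
simulations. Cut each plaquette of a square lattice of spacing $a$ into two
triangles. Let $n({\bf x})$ interpolate the lattice spins linearly on each
triangle, and set $\phi=n/|n|$. Evolve the lattice spins by steepest descent of
$H[\phi]$ in the metric $\int|\phi_t|^2d^2x$. This finite-element restriction of
(\ref{EQ:DYN}) is a smooth system of ordinary differential equations on the set
where $n$ has no zero. It starts there with probability one, and it obeys
(\ref{EQ:ENERGY}) with equality.

The evolution never leaves that set. If $n$ has a zero on a closed triangle,
then $\phi$ has either a point vortex (when $\nabla n$ has rank two) or a jump
across a segment (rank one). In both cases $\nabla\phi$ is not square
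integrable. By lower semicontinuity of $H$, such a configuration cannot be
approached with bounded energy. The solution thus stays in a compact set on
which $|n|$ is bounded below. It exists for all time and obeys (\ref{EQ:CONS}).

The mean initial energy is finite. At a point with barycentric coordinates
$\alpha_i$ we have $e\le C/a^2|n|^2$, and Fourier transformation gives
\[
\overline{|n|^{-2}}=\int_0^\infty k\prod_{i=1}^3
\frac{\sin\alpha_ik}{\alpha_ik}\,dk
\le\frac12+\frac{4}{(\alpha_1\alpha_2\alpha_3)^{3/4}},
\]
which is integrable over the triangle.

To check (\ref{EQ:INIT}), split $Q_f$ into contributions $X_\Delta$ from the
triangles. On each triangle $\rho$ has one sign, and its integral has magnitude
at most $1/2$ and non-zero variance. Reflecting one spin in the plane of the
other two reverses $\rho$ on that triangle. Two distinct triangles share at most
two spins, so the $X_\Delta$ have zero mean and are uncorrelated. Hence
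$\overline{Q_f^2}\ge c\sum_\Delta\min_\Delta f^2$. The triangles fall into a
bounded number of classes within which they share no spins and are independent,
so $\overline{Q_f^4}\le C(\sum_\Delta\max_\Delta f^2)^2$. Sobolev's inequality
bounds the sum of the squared oscillations of $f$ over the triangles by
$C\int(|\nabla f|^2+a^2|\nabla\nabla f|^2)\le C\xi_0^{-2}\int f^2$. If $\xi_0$
is a large enough multiple of $a$, both sums are therefore comparable to
$a^{-2}\int f^2$. This gives (\ref{EQ:INIT}) with $\chi=c/a^2$ and an absolute
constant $B$. For this model the scaling violation (\ref{EQ:LN}) is
unconditional.

We turn to $L_C$, which needs a precise definition. Label the domains by a
smooth function $s({\bf x})$ with $|s|\le1$, chosen separately for each
configuration. The energy not carried by textures of the labeled sign is
\begin{equation}
\label{EQ:MU}
\mu=e-8\pi s\rho=\tfrac12(1+s)|u_-|^2+\tfrac12(1-s)|u_+|^2 .
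\end{equation}
We define
\begin{equation}
\label{EQ:LC}
L_C^{-4}=\inf_s\big\langle\mu^2+(\nabla^2s)^2\big\rangle .
\end{equation}
Thus $L_C\gtrsim\ell$ when the sign of the textures changes only over distances
of order $\ell$, and the leftover energy density is of order $\ell^{-2}$ in mean
square. For example, take a checkerboard of static clusters of alternating sign,
joined across gaps of width $\ell$ by gradients of order $1/\ell$. This has
$L_C\gtrsim\ell$ however many textures each cluster holds. The definition
expresses the picture of Ref.~\cite{R95}, where opposite charges are $t^{1/2}$
apart and the leftover energy decays roughly as $1/t$. It is more demanding than
the first zero of the charge correlations or the contour density, and we do not
bound those lengths.

\emph{Suppose that the solutions of (\ref{EQ:DYN}) are almost surely smooth for
$t>0$, that (\ref{EQ:INIT}) holds, and that the system orders. If
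$L_C(t)\ge\ell(t)$ for $t\ge t_0>0$, with $\ell$ positive and non-decreasing,
then}
\begin{equation}
\label{EQ:BOUND2}
\int_{t_0}^\infty\frac{dt}{\ell(t)^3}=\infty .
\end{equation}
Here the inequality $L_C\ge\ell$ is meant to hold on each bounded time interval
once $M$ is large enough. In particular, the exponent of $L_C$ is at most $1/3$.

The main step is to show that the current is small apart from a divergence.
\emph{At any time when $L_C\ge\ell$, we can write
$j_i=p_i+\partial_kw_{ik}$ with}
\begin{equation}
\label{EQ:SPLIT}
\ell\,\|{\bf p}\|_{4/3}+\|w\|_2\le C\big(\sqrt\Gamma+\ell^{-2}\big).
\end{equation}
The texture density does not appear on the right. The ingredients, namely the
splitting (\ref{EQ:U}), the stress tensor and a Bochner identity, are familiar
from work on almost-holomorphic maps \cite{Topping,SW,Waldron}. Here we need them
with no restriction on the total energy of either sign.

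Choose $s$ close to optimal in (\ref{EQ:LC}). Taking it from a countable dense
set makes the choice measurable. On the periodic square
$\|\nabla\nabla s\|_2=\|\nabla^2s\|_2$. Also
$\int|\nabla s|^4=-\int s\nabla\cdot(|\nabla s|^2\nabla s)$, which gives
$\|\nabla s\|_4^2\le3\|\nabla^2s\|_2$. Therefore
\begin{equation}
\label{EQ:S}
\|\mu\|_2+\|\nabla\nabla s\|_2+\|\nabla s\|_4^2\le C\ell^{-2}.
\end{equation}

The stress $\Pi_{ik}=\phi_i\cdot\phi_k-\frac12e\delta_{ik}$ has eigenvalues
$\pm\frac12|u_+||u_-|$. By (\ref{EQ:DYN}),
$g_i\equiv\phi_t\cdot\phi_i=2\partial_k\Pi_{ik}$. From (\ref{EQ:RHO}) and
(\ref{EQ:U}),
\begin{align*}
4\pi{\bf j}+{\bf g}&=(\phi_t\cdot u_-,\,-\phi_t\cdot Ju_-),\\
4\pi{\bf j}-{\bf g}&=-(\phi_t\cdot u_+,\,\phi_t\cdot Ju_+).
\end{align*}
Averaging these with weights $(1\pm s)/2$ and using (\ref{EQ:MU}) gives
$|4\pi{\bf j}+s{\bf g}|\le|\phi_t|\sqrt\mu$. We set
\[
4\pi p_i=4\pi j_i+sg_i+2\Pi_{ik}\partial_ks,\qquad
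4\pi w_{ik}=-2s\Pi_{ik}.
\]
Then $j_i=p_i+\partial_kw_{ik}$. By H\"older's inequality and (\ref{EQ:S}), the
estimate (\ref{EQ:SPLIT}) follows once we show that
\begin{equation}
\label{EQ:STRESS}
\|\Pi\|_2^2\le C(\Gamma+\ell^{-4}).
\end{equation}

For a tangent field $v$, let $D_iv$ be the tangential part of $\partial_iv$.
Then $D_i$ commutes with $J$, $D_1\phi_2=D_2\phi_1$, and
$[D_1,D_2]=-4\pi\rho J$. It follows that $(D_1-JD_2)u_-=\tau$ and, on integrating
by parts, that
\[
\int|(D_1-JD_2)v|^2=\int\big(|D_1v|^2+|D_2v|^2+4\pi\rho|v|^2\big).
\]
Take $v=\eta u_-$ with $\eta=(1+s)^2$, and use
$16\pi\rho=|u_+|^2-|u_-|^2$. Dropping the squared derivatives on the right, we
obtain
\[
\int\eta^2|u_+|^2|u_-|^2\le
\int\big(\eta^2|u_-|^4+8\eta^2|\tau|^2+8|\nabla\eta|^2|u_-|^2\big).
\]
Since $(1+s)|u_-|^2\le2\mu$, the integrand on the right is at most
$C(\mu^2+|\phi_t|^2+\mu|\nabla s|^2)$. The same holds with $u_+$ and $u_-$
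exchanged, using $D_1+JD_2$ and $\eta=(1-s)^2$. We add the two inequalities, note
that $(1+s)^4+(1-s)^4\ge2$, and average using (\ref{EQ:S}). This proves
(\ref{EQ:STRESS}), and hence (\ref{EQ:SPLIT}).

A limit on the rate of annihilation follows. \emph{If $L_C\ge\ell$ throughout
$[t_1,t_2]$, with $\ell$ constant, then}
\begin{equation}
\label{EQ:RATE}
\epsilon(t_1)-\epsilon(t_2)\le C\big[\ell^{-2}+(t_2-t_1)\ell^{-4}\big].
\end{equation}
Call the left side $\delta$, put $h=t_2-t_1$, and fix $s$ at its value for time
$t_1$. We have $\epsilon(t_1)=\langle\mu\rangle+8\pi\langle s\rho(t_1)\rangle$
and $\epsilon(t_2)\ge8\pi\langle s\rho(t_2)\rangle$. Using (\ref{EQ:CONS}), and
then (\ref{EQ:SPLIT}) at each intermediate time,
\begin{align*}
\delta&\le\langle\mu\rangle+8\pi\int_{t_1}^{t_2}
\langle w_{ik}\partial_i\partial_ks-p_i\partial_is\rangle\,dt\\
&\le C\ell^{-2}\big(1+\sqrt{h\delta}+h\ell^{-2}\big),
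\end{align*}
which implies (\ref{EQ:RATE}). The Energy-Scaling argument for
$L_C\sim t^{1/2}$ \cite{R95} assigns a dissipation rate $L_C^{-2}$ to every
texture. By (\ref{EQ:RATE}), that is the most that an entire domain can sustain.

We can now prove (\ref{EQ:BOUND2}). Work in units with $\xi_0=1$, and suppose
that the integral converges. Replacing $\ell$ by $\min(\ell,\sqrt t)$ keeps it
convergent, so we may assume that $\ell^2\le t$. Put $t_n=2^nt_0$,
$\ell_n=\ell(t_n)$ and $b_n=t_n/\ell_n^3$. Since $\ell$ is non-decreasing,
$\sum b_n<\infty$, and so $b_n\to0$. By (\ref{EQ:RATE}),
\[
\epsilon(t_n)-\epsilon(t_{n+1})\le Ct_n\ell_n^{-4}=Cb_n^{4/3}t_n^{-1/3}.
\]
The system orders, so summing over $n\ge N$ gives
$t_N^{1/3}\epsilon_\infty(t_N)\to0$. The same estimate gives
$\int_{t_n}^{t_{n+1}}\sqrt\Gamma\,dt\le Ct_n\ell_n^{-2}$.

Equation (\ref{EQ:DECOMP}) holds with $\sigma=\rho(t_N)$ and
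\[
{\bf P}=\int_0^{t_0}{\bf j}\,dt+\int_{t_0}^{t_N}{\bf p}\,dt,\qquad
W=\int_{t_0}^{t_N}w\,dt .
\]
Applying (\ref{EQ:SPLIT}) with $\ell=\ell_n$ on each interval $[t_n,t_{n+1}]$,
we find
\begin{align*}
\langle|{\bf P}|\rangle&\le\epsilon_0\sqrt{t_0}+C\sum_{n\ge0}b_n
\equiv A<\infty,\\
\langle|W|\rangle&\le C\sum_{n<N}b_n^{2/3}t_n^{1/3}=o(t_N^{1/3}).
\end{align*}
Fix $\Lambda\ge2$, and use (\ref{EQ:TRANS}) with $r=t_N^{1/3}/\Lambda$ and
$R=\Lambda t_N^{1/3}$. Let $M\to\infty$ and then $N\to\infty$. The terms in
$\sigma$ and $W$ vanish, leaving $A\ge c\sqrt{\chi\ln\Lambda}$. Since $\Lambda$
is arbitrary this is a contradiction, and (\ref{EQ:BOUND2}) is proved.

Our bounds say nothing about $L_T$, and they do not fix the exponents. They do
suggest values, which we offer as \emph{heuristic} only. If (\ref{EQ:RATE}) is
saturated, then $\epsilon/t\sim L_C^{-4}$. If a domain holds the excess charge
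initially present in its area, then $\epsilon L_C^2\sim\sqrt\chi\,L_C$. Either
assumption alone turns (\ref{EQ:BOUND2}) into $\beta\le1/3$. Together they give
$L_C\sim(t/\sqrt\chi)^{1/3}$, which attains our bound, and $L_N\sim t^{1/6}$.

With soft spins, or on the usual lattice, a texture of size $X$ collapses in a
time $X^4/\xi^2$, where $\xi$ is the core or lattice scale \cite{R95,RZZ}. The
survivors should then have $L_T\sim(\xi^2t)^{1/4}$. If we guess that their
charge fluctuations have $\chi\sim L_T^{-2}$, the same two relations give
\begin{equation}
\label{EQ:HEUR}
L_N\sim(\xi t)^{1/3},\qquad L_C\sim\xi^{1/6}t^{5/12}.
\end{equation}
These agree with the measured $0.33\pm0.01$ and $0.41\pm0.01$, although the
second was obtained from the contour density. The agreement is not complete. The
exponent $1/4$ for $L_T$ is above the measured $0.20\pm0.02$, and the argument
does not explain why the contour density is unaffected by a Skyrme term.

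In summary, we have shown that charge conservation forces the quenched 2D
Heisenberg model to violate dynamical scaling. The exponent of $L_N$ is at most
$1/4$ for any collapse-free relaxational dynamics, including an explicit lattice
model with random initial spins. The exponent of $L_C$ is at most $1/3$ for
smooth solutions of (\ref{EQ:DYN}). Smoothness is a real hypothesis:
singularities do form from some initial conditions \cite{CDY}, and although they
are thought to be non-generic \cite{BW}, we do not prove this. Neither bound
applies when textures collapse, so we do not dispute the simulations that found
$L_N\sim t^{1/3}$. Rather, (\ref{EQ:BOUND1}) shows that this law can persist only
if topological charge is destroyed.

Similar scaling violations were anticipated for a conserved order parameter
\cite{R95}. In the absence of collapse they follow from (\ref{EQ:TRANS}), which
makes no use of the equation of motion. If $\langle|\rho|\rangle\to0$, we may
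take $\sigma=\rho(T)$ and let $T\to\infty$ and then $R\to\infty$, to obtain
$\int_0^\infty\langle|{\bf j}|\rangle\,dt=\infty$. If instead the spins and their
first derivatives scaled with one growing length after a regular transient, we
would have $\langle|{\bf j}|\rangle\lesssim\dot L/L^2$, whose integral converges.
Such scaling is thus impossible for any $L(t)$ and any dynamics obeying
(\ref{EQ:CONS}) and (\ref{EQ:INIT}). In higher dimensions the sum over ${\bf k}$
behind (\ref{EQ:TRANS}) converges at long wavelengths, and this obstruction
disappears.

\begin{thebibliography}{99}
\bibitem{Bray94} A. J. Bray, Adv. Phys. {\bf 43}, 357 (1994).
\bibitem{RB1D} A. D. Rutenberg and A. J. Bray, Phys. Rev. Lett. {\bf 74}, 3836
(1995).
\bibitem{BP} A. A. Belavin and A. M. Polyakov, JETP Lett. {\bf 22}, 245 (1975).
\bibitem{R95} A. D. Rutenberg, Phys. Rev. E {\bf 51}, R2715 (1995);
cond-mat/9501071.
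\bibitem{BH} A. J. Bray and K. Humayun, J. Phys. A {\bf 23}, 5897 (1990).
\bibitem{ZZ} M. Zapotocky and W. J. Zakrzewski, Phys. Rev. E {\bf 51}, R5189
(1995); cond-mat/9502005.
\bibitem{RZZ} A. D. Rutenberg, W. J. Zakrzewski and M. Zapotocky, Europhys.
Lett. {\bf 39}, 49 (1997); cond-mat/9704214.
\bibitem{AKT} M. Ajtai, J. Koml\'os and G. Tusn\'ady, Combinatorica {\bf 4}, 259
(1984). For the related absence of stationary matchings of finite mean length in
the plane, see A. E. Holroyd, R. Pemantle, Y. Peres and O. Schramm, Ann. Inst.
H. Poincar\'e Probab. Statist. {\bf 45}, 266 (2009).
\bibitem{CZ} A. P. Calder\'on and A. Zygmund, Acta Math. {\bf 88}, 85 (1952);
Studia Math. {\bf 14}, 249 (1954); E. M. Stein, {\it Singular Integrals and
Differentiability Properties of Functions} (Princeton University Press, 1970),
Chap.~II.
\bibitem{KO} R. V. Kohn and F. Otto, Commun. Math. Phys. {\bf 229}, 375 (2002).
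\bibitem{TW} D. Toussaint and F. Wilczek, J. Chem. Phys. {\bf 78}, 2642 (1983).
\bibitem{Topping} P. M. Topping, J. Differential Geom. {\bf 45}, 593 (1997);
Ann. of Math. {\bf 159}, 465 (2004).
\bibitem{SW} C. Song and A. Waldron, arXiv:2009.07242.
\bibitem{Waldron} A. Waldron, arXiv:2312.16686.
\bibitem{CDY} K.-C. Chang, W.-Y. Ding and R. Ye, J. Differential Geom. {\bf 36},
507 (1992).
\bibitem{BW} J. B. van den Berg and J. F. Williams, Eur. J. Appl. Math.
{\bf 24}, 921 (2013).
\end{thebibliography}
\end{document}
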